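# Structured Recovery with Heavy-tailed Measurements: A Short Proof of the Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei (2018) proved that the LASSO, run on entrywise clipped data, recovers an $s$-sparse vector in $\mathbb R^d$ at the rate $\sqrt{s\log(ed)/N}$ from $N\gtrsim s\log(ed)$ samples with $20+\epsilon$ moments. We give a short, self-contained proof with explicit constants, which also lowers the requirement to 12 moments. The quadratic term is bounded below through the empirical first absolute moment, and the linear term is controlled by clipping the residual. Both steps use the same elementary exponential bound. The same scheme yields Wei's sparse and low-rank guarantees for single-index models with elliptical measurements.

## 1. Introduction

Guarantees for high-dimensional regression are usually proved for light-tailed data. When only a few moments can be trusted, a cheap remedy is to clip the observations and then run a standard estimator. This paper gives a direct explanation of why that works.

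We observe $N$ independent copies of a pair $(\mathbf x,y)\in\mathbb R^d\times\mathbb R$ with
$$y=f(\langle \mathbf x,\theta_*\rangle,\xi),$$
where the noise $\xi$ is independent of $\mathbf x$. Given clipped samples $(\tilde{\mathbf x}_i,\tilde y_i)$ and a norm $\Psi$, the estimator is any
$$\hat\theta_N\in\operatorname*{argmin}_{\theta\in\mathbb R^d}\ \frac1N\sum_{i=1}^N(\langle\tilde{\mathbf x}_i,\theta\rangle-\tilde y_i)^2+\lambda\Psi(\theta).\tag{1}$$

### 1.1 Sparse recovery

For a linear model with subgaussian data, the LASSO has error $\sqrt{s\log d/N}$ once $N\gtrsim s\log d$ (Bickel, Ritov and Tsybakov, 2009). The analysis needs a lower bound on the empirical quadratic form, and such bounds survive heavy tails (Oliveira, 2013; Koltchinskii and Mendelson, 2015). Lecué and Mendelson (2017) kept the optimal sample size assuming about $\log d$ moments. Fan, Wang and Zhu (2021) clipped the entries at level $(N/\log d)^{1/4}$ and obtained the optimal error from four moments, but for $N\gtrsim s^2\log d$ and bounded $\|\theta_*\|_1$.

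Does a fixed number of moments suffice when $N\gtrsim s\log d$? The main theorem of Wei (2018) says that it does. Its proof reduces the problem to three critical radii. It bounds the quadratic term by a truncated small-ball estimate, VC theory, Dudley's integral and Maurey's empirical method. It bounds the linear term by splitting it into three Rademacher sums, treated with the Montgomery-Smith inequality and seven auxiliary lemmas. Wei (2020) extends the approach to generalized linear models.

### 1.2 Structured single-index model

When $f$ is unknown and $\mathbf x$ is elliptical, the population least-squares solution is still a multiple of $\theta_*$ (Brillinger, 1983; Li and Duan, 1989). Goldstein, Minsker and Wei (2016) used this for heavy-tailed measurements with known covariance. Wei (2018) removed the need to know the covariance, relying on a multiplier inequality proved by generic chaining.

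### 1.3 Our contributions

The estimators and rates below are Wei's. Our contribution is a shorter route to them, based on two observations.

1. The empirical second moment of $\langle\tilde{\mathbf x},h\rangle$ dominates the square of its empirical first absolute moment. The latter has a lower bound valid for all $h$ at once, and clipping changes its mean by very little. This replaces the small-ball, VC and Maurey arguments.
2. The residual $\tilde y-\langle\tilde{\mathbf x},\theta_*\rangle$ can be treated as one variable with bounded moments. We clip it, in the proof only, at a level exceeded by $O(\log d)$ samples. A Chernoff bound handles the clipped part, and the excess is summed directly.

The individual devices are known. Bounding an empirical first absolute moment by symmetrization and contraction appears for Gaussian vectors in Plan and Vershynin (2014). It is closely related to the small-ball method; see Dirksen, Lecué and Rauhut (2018). The contraction step is a special case of Ledoux and Talagrand (1991, Theorem 4.12). The binomial estimate for order statistics is used by Mendelson (2016) and by Wei. The deterministic step is the cone argument of Bickel et al. (2009), with the matrix splitting of Recht, Fazel and Parrilo (2010). We prove each of these in the form needed.

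Section 2 states the results, Section 3 reduces them to two inequalities, and Section 4 concludes. Appendices A and B complete the proof of the main result, Theorem 2.1. Appendix C concerns only the single-index model.

## 2. Main Results on Thresholded Estimators

**Assumption 2.1.** We have $\mathbb E\mathbf x=0$, and there are constants $q\ge4$, $\nu,\kappa>0$ and $\nu_q\ge1$ such that:

- $\mathbb E\langle\mathbf x,v\rangle^4\le\nu$ and $\mathbb E\langle\mathbf x,v\rangle^2\ge\kappa$ for every unit vector $v$;
- $\|y\|_{L_q}\le\nu_q$ and $\|x_j\|_{L_q}\le\nu_q$ for every coordinate $j$.

Since $\nu_q$ is an upper bound, taking $\nu_q\ge1$ is no restriction. Throughout, $s\ge1$ is an integer, and
$$\gamma=\sqrt{\kappa^3/\nu},\qquad L=\log(ed),\qquad [z]_b=\operatorname{sign}(z)(|z|\wedge b).$$

### 2.1 Result on sparse recovery

Let $y=\langle\mathbf x,\theta_*\rangle+\xi$, where $\theta_*$ is $s$-sparse and $\|\theta_*\|_2\le1$. In (1), take $\Psi=\|\cdot\|_1$ and
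$$\tilde x_{ij}=[x_{ij}]_\tau,\qquad \tilde y_i=[y_i]_\tau,\qquad \tau=(N/L)^{1/4}.$$

**Theorem 2.1.** *Suppose Assumption 2.1 holds with $q\ge12$, and $\xi\in L_{q'}$ with $q'\ge4$. Put $p=\min\{q/3,q'\}$ and $M=\|\xi\|_{L_{q'}}+2\nu_q^3$. Let $\beta\ge1$, $w\ge2$ and*
$$N\ge120^2\gamma^{-2}(\beta+\nu^{3/4})^2\,sL,\qquad \lambda\ge28M^2w\beta^{3/4}\sqrt{L/N}.\tag{2}$$
*Then, with probability at least $1-2(ed)^{-\beta}-5N^{1-p/4}w^{-p}$,*
$$\|\hat\theta_N-\theta_*\|_2\le\frac{200\lambda\sqrt s}{\gamma^2},\qquad \|\hat\theta_N-\theta_*\|_1\le\frac{200\lambda s}{\gamma^2}.$$

**Remark 2.1.** This contains Theorem 2.1 of Wei (2018). That theorem assumes $q>20$, $q'>5$ and $\beta,u,v,w>6$, and treats $q,\nu,\nu_q,\kappa$ as absolute constants. It is expressed through $\delta^2Q=\gamma^2/64$ and the quantities
$$H=wu^2v+w\beta^{3/4},\qquad \overline C=\big(\nu_q^{3/2}+\nu_q^2+\nu_q^{5/2}+\nu_q^3+\nu_q^4+\|\xi\|_{L_{q'}}(\nu_q+1)\big)^2.$$

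- *Sample size.* Wei requires $N$ to exceed a large constant times $\beta^2\gamma^{-2}sL$. This gives the first condition in (2).
- *Error.* Since $M^2\le\overline C$ and $w\beta^{3/4}\le H$, we may take $\lambda=C_0\overline CH\sqrt{L/N}$ for any $C_0\ge28$. Our bounds are then at most $4C_0\overline CH/(\delta^2Q)$ times $\sqrt{sL/N}$ and $s\sqrt{L/N}$ respectively, as in Wei's theorem. The $\lambda$ printed there has a further constant factor $1/(\delta^2Q)$, which is absorbed into $C_0$.
- *Probability.* We have $(ed)^{-\beta}\le e^{-\beta}$ and, for $N\ge2$,
$$N^{1-p/4}w^{-p}\le(eN)^{1-p/4}(\log eN)^{p/2}w^{-p}.$$
If $p=q'$, the right side is the last term of Wei's failure probability. If $p=q/3$, it is at most the preceding term, $(eN)^{1-q/12}(\log eN)^{q/6}w^{-q/6}$. The terms involving $u$ and $v$ are not needed.

### 2.2 Result on the single-index model

Now let $f$ be arbitrary and $\mathbf x$ elliptical with covariance $\Sigma$. This means that $\mathbf x=\rho\,\Sigma^{1/2}V$, where $V$ is uniform on the sphere of radius $\sqrt d$ and $\rho\ge0$ is independent of $V$. Normalize $\|\Sigma^{1/2}\theta_*\|_2=1$, and set $\eta=\mathbb E\,y\langle\mathbf x,\theta_*\rangle$. In (1), take
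$$\tilde{\mathbf x}_i=\Big(1\wedge\frac{\tau\sqrt d}{\|\mathbf x_i\|_2}\Big)\mathbf x_i,\qquad \tilde y_i=[y_i]_\tau,\qquad \tau=N^{2/(q+4)}.$$
We treat two cases together.

- **Sparse:** $\Psi=\|\cdot\|_1$, $s\le d$, $\ell=\log(ed/s)$, and $\theta_0$ is $s$-sparse.
- **Low-rank:** $\mathbb R^d=\mathbb R^{m\times n}$, $\Psi$ is the nuclear norm, $\|\cdot\|_2$ is the Frobenius norm, $\ell=m+n$, and $\operatorname{rank}\theta_0\le s$.

**Theorem 2.2.** *Under Assumption 2.1 there is a constant $C$, depending only on $q,\nu,\nu_q,\kappa$, with the following property. If $\beta\ge1$, $N\ge C\beta^2s\ell$ and $\lambda\ge C\beta\sqrt{\ell/N}$, then with probability at least $1-e^{-\beta}$,*
$$\Psi(\hat\theta_N-\eta\theta_*)+\sqrt s\,\|\hat\theta_N-\eta\theta_*\|_2\le\max\Big\{\frac{200\lambda s}{\gamma^2},\ 20\,\Psi(\eta\theta_*-\theta_0)\Big\}.$$

Taking $\lambda=C\beta\sqrt{\ell/N}$ and $\Psi(\eta\theta_*-\theta_0)\lesssim s\sqrt{\ell/N}$ gives Theorems 2.2 and 2.3 of Wei (2018). For the latter we obtain the factor $N^{-1/2}$ that appears in its proof but is missing from its statement.

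## 3. A Unified Analysis

Write $\bar\theta=\theta_*$ in the linear model and $\bar\theta=\eta\theta_*$ in the single-index model. Define
$$r=\tilde y-\langle\tilde{\mathbf x},\bar\theta\rangle,\qquad \mathbf g=\frac1N\sum_{i=1}^Nr_i\tilde{\mathbf x}_i,\qquad \Phi(h)=\Psi(h)+\sqrt s\,\|h\|_2,$$
where $r_i$ is the value of $r$ at the $i$th sample. The first step is deterministic.

**Theorem 3.1.** *Let $\Psi$ and $\theta_0$ be as in either case of Section 2.2, and put $\Delta=\Psi(\bar\theta-\theta_0)$. Suppose that, for all $h\in\mathbb R^d$,*
$$\frac1N\sum_{i=1}^N|\langle\tilde{\mathbf x}_i,h\rangle|\ge\gamma\|h\|_2-\frac{\gamma}{20\sqrt s}\Phi(h),\qquad \langle\mathbf g,h\rangle\le\frac\lambda4\Phi(h).\tag{3}$$
*Then $\Phi(\hat\theta_N-\bar\theta)\le\max\{200\lambda s/\gamma^2,\ 20\Delta\}$.*

The constant $\gamma$ comes from Hölder's inequality $\mathbb EX^2\le(\mathbb E|X|)^{2/3}(\mathbb EX^4)^{1/3}$, which gives
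$$\mathbb E|\langle\mathbf x,h\rangle|\ge\gamma\|h\|_2\qquad\text{for all }h.\tag{4}$$

We pass from (4) to its empirical version by symmetrization. For a compact symmetric set $T$, write $\|\mathbf z\|_T=\sup_{h\in T}\langle\mathbf z,h\rangle$. Let $\varepsilon,\varepsilon_1,\dots,\varepsilon_N$ be independent uniform signs, independent of the data.

**Lemma 3.1.** *Let $\mathbf z_1,\dots,\mathbf z_N$ be independent copies of an integrable random vector $\mathbf z$. Let $\phi(t)=t$ or $\phi(t)=|t|$, and put*
$$Z=\sup_{h\in T}\sum_{i=1}^N\big(\mathbb E\phi(\langle\mathbf z,h\rangle)-\phi(\langle\mathbf z_i,h\rangle)\big).$$
*Then $\mathbb E\,e^{Z/(2B)}\le\mathbb E\exp\big(\|\sum_i\varepsilon_i\mathbf z_i\|_T/B\big)$ for every $B>0$.*

Both statements are proved in Appendix A.

### 3.1 Sparse recovery with heavy-tailed measurements

The next two lemmas are proved in Appendix B, under the hypotheses of Theorem 2.1.

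**Lemma 3.2.** *With probability at least $1-(ed)^{-\beta}$, for all $h\in\mathbb R^d$,*
$$\frac1N\sum_{i=1}^N|\langle\tilde{\mathbf x}_i,h\rangle|\ge\gamma\|h\|_2-\frac{6(\beta+\nu^{3/4})}{\tau^2}\|h\|_1.$$

**Lemma 3.3.** *With probability at least $1-(ed)^{-\beta}-5N^{1-p/4}w^{-p}$,*
$$\|\mathbf g\|_\infty\le7M^2w\beta^{3/4}/\tau^2.$$

*Proof of Theorem 2.1.* Since $\tau^{-2}=\sqrt{L/N}$ and $\|h\|_1\le\Phi(h)$, the two lemmas and (2) give (3). Apply Theorem 3.1 with $\theta_0=\theta_*$. ∎

### 3.2 Single-index model with heavy-tailed elliptical measurements

**Lemma 3.4.** *In the setting of Section 2.2, let $\beta\ge1$. There is $C=C(q,\nu,\nu_q,\kappa)$ such that, with probability at least $1-e^{-\beta}$, for all $h$,*
$$\frac1N\sum_{i=1}^N|\langle\tilde{\mathbf x}_i,h\rangle|\ge\gamma\|h\|_2-C\beta\sqrt{\frac\ell N}\,\Phi(h),\qquad \langle\mathbf g,h\rangle\le C\beta\sqrt{\frac\ell N}\,\Phi(h).$$

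*Proof of Theorem 2.2.* For a large enough constant, the conditions on $N$ and $\lambda$ turn Lemma 3.4 into (3). Apply Theorem 3.1. ∎

## 4. Conclusions

The optimal rates for thresholded least squares follow from a lower bound on an empirical first moment and an upper bound on the gradient at the target. In the linear model, both reduce to a union bound over the $d$ coordinates. No entropy estimate, chaining or localization is required.

## Appendix A. Proofs of Theorem 3.1 and Lemma 3.1

*Proof of Theorem 3.1.* Write $h=\hat\theta_N-\bar\theta=h'+h''$. In the sparse case, $h''$ is the part of $h$ off the support of $\theta_0$. In the matrix case, $h''=P_1hP_2$, where $P_1$ and $P_2$ project onto the orthogonal complements of the column and row spaces of $\theta_0$; then $\operatorname{rank}h'\le2s$. In both cases,
$$\Psi(\theta_0+h'')=\Psi(\theta_0)+\Psi(h''),\qquad \Psi(h')\le\sqrt{2s}\,\|h\|_2.$$
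The triangle inequality therefore gives
$$\Psi(\bar\theta)-\Psi(\bar\theta+h)\le2\Psi(h')-\Psi(h)+2\Delta\le4\sqrt s\,\|h\|_2-\Phi(h)+2\Delta.$$
Compare the objective (1) at $\hat\theta_N$ and at $\bar\theta$, and use the second inequality in (3):
$$0\le\frac1N\sum_i\langle\tilde{\mathbf x}_i,h\rangle^2\le2\langle\mathbf g,h\rangle+\lambda\big(\Psi(\bar\theta)-\Psi(\bar\theta+h)\big)\le\lambda\Big(4\sqrt s\,\|h\|_2+2\Delta-\frac{\Phi(h)}2\Big).$$
If $\sqrt s\,\|h\|_2\le2\Delta$, this gives $\Phi(h)\le20\Delta$.

Otherwise it gives $\Phi(h)\le10\sqrt s\,\|h\|_2$. The first inequality in (3) and Cauchy–Schwarz then yield
$$\frac{\gamma^2}4\|h\|_2^2\le\frac1N\sum_i\langle\tilde{\mathbf x}_i,h\rangle^2\le5\lambda\sqrt s\,\|h\|_2.$$
Hence $\|h\|_2\le20\lambda\sqrt s/\gamma^2$ and $\Phi(h)\le200\lambda s/\gamma^2$. ∎

*Proof of Lemma 3.1.* Put $\phi_i(h)=\phi(\langle\mathbf z_i,h\rangle)$, and define $\phi_i'$ in the same way from an independent sample. Then
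$$\mathbb Ee^{Z/(2B)}\le\mathbb E\exp\Big(\frac1{2B}\sup_T\sum_i\varepsilon_i(\phi_i'-\phi_i)\Big)\le\mathbb E\exp\Big(\frac1B\sup_T\sum_i\varepsilon_i\phi_i\Big).$$
The first step uses Jensen's inequality and the symmetry of $\phi_i'-\phi_i$. The second splits the supremum in two and uses Cauchy–Schwarz. This settles the case $\phi(t)=t$.

For $\phi(t)=|t|$, we remove the absolute values one at a time. Fix the data and all signs except $\varepsilon_i$. Let $t(h)=\langle\mathbf z_i,h\rangle$, let $G(h)$ be the sum of the other terms, and put $a_\pm=\sup_T(G\pm t)$. Then
$$\sup_T(G+|t|)=\max\{a_+,a_-\},\qquad \sup_T(G-|t|)\le\min\{a_+,a_-\}.$$
So replacing $|t|$ by $t$ cannot decrease the average over $\varepsilon_i$. ∎

## Appendix B. Sparse recovery with heavy-tailed measurements

We have $\gamma\le\nu^{1/4}\le\beta+\nu^{3/4}$, so (2) implies $\tau^4\ge s$. In particular,
$$\tau\ge1,\qquad \|\theta_*\|_1\le\sqrt s\le\tau^2.$$
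All clipping errors are estimated by
$$|z-[z]_b|=(|z|-b)_+\le|z|^k/b^{k-1}\qquad(k\ge1).\tag{5}$$

### B.1 An exponential bound

**Lemma B.1.** *Let $\mathbf z_1,\dots,\mathbf z_N$ be independent copies of $\mathbf z\in\mathbb R^d$. Suppose $\|\mathbf z\|_\infty\le B$, and $|\mathbb Ez_j|\le\mu$ and $\mathbb Ez_j^2\le\sigma^2$ for all $j$. Then*
$$\mathbb E\exp\Big(\frac1B\Big\|\sum_i\mathbf z_i\Big\|_\infty\Big)\le\exp\Big(L+\frac{N\mu}B+\frac{N\sigma^2}{B^2}\Big).$$
*Consequently, with probability at least $1-(ed)^{-\beta}$,*
$$\Big\|\frac1N\sum_i\mathbf z_i\Big\|_\infty\le\mu+\frac{\sigma^2}B+\frac{2\beta B}{\tau^4}.$$

*Proof.* Since $e^t\le1+t+t^2$ on $[-1,1]$, we have $\mathbb Ee^{\pm z_j/B}\le\exp(\mu/B+\sigma^2/B^2)$. Raise this to the power $N$ and sum over the $2d\le e^L$ choices of coordinate and sign. The second claim follows from Markov's inequality, $\beta\ge1$ and $L/N=\tau^{-4}$. ∎

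### B.2 Bounding the first moment from below

*Proof of Lemma 3.2.* Apply Lemma 3.1 with $\mathbf z=\tilde{\mathbf x}$, $\phi=|\cdot|$, $T$ the unit $\ell_1$-ball and $B=\tau^2$. Then apply Lemma B.1 to $\varepsilon\tilde{\mathbf x}$, with $\mu=0$ and $\sigma^2=\sqrt\nu$. This gives
$$\mathbb Ee^{Z/(2\tau^2)}\le e^{(1+\sqrt\nu)L}.$$
By Markov's inequality, $Z/N\le2(1+\sqrt\nu+\beta)/\tau^2$ with probability at least $1-(ed)^{-\beta}$. On this event, by homogeneity, every $h$ satisfies
$$\frac1N\sum_i|\langle\tilde{\mathbf x}_i,h\rangle|\ge\mathbb E|\langle\tilde{\mathbf x},h\rangle|-\frac{2(1+\sqrt\nu+\beta)}{\tau^2}\|h\|_1.$$
By (4), and by (5) with $k=3$,
$$\mathbb E|\langle\tilde{\mathbf x},h\rangle|\ge\gamma\|h\|_2-\frac{\nu^{3/4}}{\tau^2}\|h\|_1.$$
Finally, $2(1+\sqrt\nu+\beta)+\nu^{3/4}\le6(\beta+\nu^{3/4})$. ∎

### B.3 Bounding the gradient

*Proof of Lemma 3.3.*

**1. Moments of the residual.** We have $r-\xi=(\tilde y-y)+\langle\mathbf x-\tilde{\mathbf x},\theta_*\rangle$ and $\|\theta_*\|_1\le\tau^2$. Use (5) with $k=1$ for $y$ and $k=3$ for $x_j$. Since $3p\le q$, Minkowski's inequality gives
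$$\|r\|_{L_p}\le\|\xi\|_{L_p}+\|y\|_{L_p}+\max_j\|x_j^3\|_{L_p}\le M.$$
Using $k=4$ for $y$ and $k=6$ for $x_j$ instead gives $\mathbb E|r-\xi|\le2\nu_q^6/\tau^3$. Since $\xi$ is independent of $\mathbf x$ and $\mathbb Ex_j=0$,
$$|\mathbb E\,r\tilde x_j|\le\tau\,\mathbb E|r-\xi|+|\mathbb E\xi|\,\mathbb E|\tilde x_j-x_j|\le\frac{2\nu_q^6+\|\xi\|_{L_{q'}}\nu_q^3}{\tau^2}\le\frac{M^2}{\tau^2}.\tag{6}$$

Now put $b=wM\tau\beta^{-1/4}$ and split
$$\|\mathbf g\|_\infty\le\Big\|\frac1N\sum_i[r_i]_b\,\tilde{\mathbf x}_i\Big\|_\infty+\frac\tau N\sum_i(|r_i|-b)_+.\tag{7}$$

**2. The clipped part.** Apply Lemma B.1 to $[r]_b\,\tilde{\mathbf x}$. By Cauchy–Schwarz, (6), and (5) with $k=4$, we may take
$$B=b\tau,\qquad \sigma^2=M^2\nu_q^2\le M^3,\qquad \mu=\frac{M^2}{\tau^2}+\frac{\tau M^4}{b^3}.$$
So, with probability at least $1-(ed)^{-\beta}$, the first term of (7) is at most
$$\frac1{\tau^2}\Big(M^2+\frac{M\beta^{3/4}}{w^3}+\frac{M^2\beta^{1/4}}w+2wM\beta^{3/4}\Big)\le\frac{5M^2w\beta^{3/4}}{\tau^2}.$$

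**3. The excess.** Let $r_1^\sharp\ge\dots\ge r_N^\sharp$ be the values $|r_i|$ in decreasing order. Markov's inequality and $\binom Nk\le(eN/k)^k$ give
$$\mathbb P\big(r_k^\sharp>wM(N/k)^{1/4}\big)\le\binom Nk\big(w^{-p}(k/N)^{p/4}\big)^k\le(ew^{-p})^k(k/N)^{p/4-1},$$
where we used $p\ge4$. Since $k\le2^{k-1}$ and $ew^{-p}2^{p/4}\le e/8$, the sum over $k$ is at most
$$ew^{-p}N^{1-p/4}\sum_{k\ge1}(e/8)^{k-1}\le5w^{-p}N^{1-p/4}.$$
Outside an event of this probability, $r_k^\sharp\le wM(N/k)^{1/4}$ for all $k$. In particular, $r_k^\sharp\le b$ whenever $k\ge\beta L$. The second term of (7) is then at most
$$\frac\tau N\sum_{1\le k<\beta L}wM(N/k)^{1/4}\le\frac43\,wM\tau\Big(\frac{\beta L}N\Big)^{3/4}=\frac{4wM\beta^{3/4}}{3\tau^2}.$$
Adding the two bounds proves the lemma. ∎

## Appendix C. Single-index model with heavy-tailed elliptical measurements

We prove Lemma 3.4. Here $C$ denotes a constant depending only on $q,\nu,\nu_q,\kappa$, which may change from line to line.

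### C.1 Basic facts and the bias

Put
$$\mathbf u=\Sigma^{1/2}\theta_*,\qquad \zeta=\langle V,\mathbf u\rangle,\qquad V'=V-\zeta\mathbf u.$$
Then $y=f(\rho\zeta,\xi)$. Given $(\rho,\zeta,\xi)$, the vector $V'$ is uniform on a sphere of radius at most $\sqrt d$ in $\mathbf u^\perp$, and it is zero if $d=1$. The even moments of a marginal of a uniform vector on a sphere are at most those of the Gaussian with the same variance. Hence
$$\mathbb Ee^{\zeta^2/4}\le\sqrt2,\qquad \mathbb E\big[\cosh\langle V',v\rangle\mid\rho,\zeta,\xi\big]\le e^{\|v\|_2^2}.\tag{8}$$

We have $\kappa I\preceq\Sigma\preceq\sqrt\nu I$ and $|\eta|\le\nu_q$. Also $\nu_q\ge\|x_1\|_{L_q}\ge\sqrt\kappa\,\|\rho\|_{L_q}$. The variable $Y=1+|y|+|\eta\langle\mathbf x,\theta_*\rangle|$ satisfies $\|Y\|_{L_4}\le C$. The threshold satisfies $1\le\tau^4\le N\le\tau^q$.

The unclipped residual $r^0=y-\eta\rho\zeta$ is orthogonal to $\mathbf x$, because
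$$\mathbb E\,r^0\mathbf x=\mathbb E[r^0\rho\zeta]\,\Sigma^{1/2}\mathbf u=0.$$
Let $\mathcal A$ be the event that $\mathbf x$ or $y$ is changed by clipping. Since $\|\mathbf x\|_2/\sqrt d\le\nu^{1/4}\rho$, we have $\mathbb P(\mathcal A)\le C\tau^{-q}\le C/N$. Moreover, $|r|,|r^0|\le Y$ and $|\langle\tilde{\mathbf x},h\rangle|\le|\langle\mathbf x,h\rangle|$. Hölder's inequality and (4) now give
$$|\mathbb E\,r\langle\tilde{\mathbf x},h\rangle|\le2\,\mathbb E\big[Y|\langle\mathbf x,h\rangle|1_{\mathcal A}\big]\le\frac{C\|h\|_2}{\sqrt N},\qquad \mathbb E|\langle\tilde{\mathbf x},h\rangle|\ge\Big(\gamma-\frac C{\sqrt N}\Big)\|h\|_2.\tag{9}$$

### C.2 Bounding the fluctuations

Let $T=\{h:\Phi(h)\le1\}$.

**Lemma C.1.** *For $\mathbf z=\tilde{\mathbf x}$ and for $\mathbf z=r\tilde{\mathbf x}$,*
$$\mathbb E\exp\Big(\frac{\|\sum_i\varepsilon_i\mathbf z_i\|_T}{C\sqrt{N\ell}}\Big)\le11.$$

*Proof.*

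**1. A net.** Put $k=s$ in the sparse case, $k=1$ in the matrix case, and $D=3k\ell$. There is a set $\mathcal N$ of at most $e^D$ unit vectors such that, for all $\mathbf a\in\mathbb R^d$,
$$\|\mathbf a\|_T\le\frac2{\sqrt k}\max_{v\in\mathcal N}|\langle\mathbf a,v\rangle|.$$
In the sparse case, let $J$ index the $s$ largest $|a_j|$. Then $\langle\mathbf a,h\rangle\le\|\mathbf a_J\|_2\Phi(h)/\sqrt s$, and we take $1/2$-nets of size at most $5^s$ in the $\binom ds$ coordinate spheres. In the matrix case, $\|\mathbf a\|_T\le\|\mathbf a\|_{\rm op}$, and we take the products $v_1v_2^\top$ from $1/4$-nets of sizes at most $9^m$ and $9^n$. These are the standard net bounds (Vershynin, 2018, Sections 4.2 and 4.4).

**2. An envelope.** We can write $\tilde{\mathbf x}=\tilde\rho\,\Sigma^{1/2}V$ with $0\le\tilde\rho\le\bar\rho:=\rho\wedge(\tau/\sqrt\kappa)$. For both choices of $\mathbf z$, therefore, $\mathbf z=\alpha\,\Sigma^{1/2}V$ with
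$$|\alpha|\le A:=\bar\rho\,\big(1+|\tilde y|+|\eta|\bar\rho|\zeta|\big).$$
The envelope $A$ is a function of $(\rho,\zeta,\xi)$. It satisfies $A\le C\sqrt N(1+|\zeta|)$ and $A\le\rho Y$. By the independence of $\rho$ and $\zeta$, and by (8),
$$\mathbb EA^2e^{\zeta^2/8}\le\|Y\|_{L_4}^2\big(\mathbb E\rho^4\;\mathbb Ee^{\zeta^2/4}\big)^{1/2}\le C.$$
Let $B=C_1\sqrt N$ with $C_1$ a large constant. Then $A^2/B^2$ and $A|\zeta|/B$ are both at most $(1+\zeta^2)/16$. For $t\ge0$ we have $e^t-1\le te^t$ and $\cosh t-1\le t^2e^t$. So $e^{A^2/B^2}-1$ and $\cosh(A\zeta/B)-1$ are both at most $CB^{-2}A^2e^{\zeta^2/8}$. Increasing $C_1$ if necessary, we obtain
$$\mathbb Ee^{A^2/B^2}\le1+\frac1N,\qquad \mathbb E\cosh(A\zeta/B)\le1+\frac1N.\tag{10}$$

**3. The two components.** By step 1,
$$\Big\|\sum_i\varepsilon_i\mathbf z_i\Big\|_T\le\frac{2\nu^{1/4}}{\sqrt k}(S_1+S_2),$$
where
$$S_1=\Big|\sum_i\varepsilon_i\alpha_i\zeta_i\Big|,\qquad S_2=\max_{v\in\mathcal N}\Big|\sum_i\varepsilon_i\alpha_i\langle V_i',\nu^{-1/4}\Sigma^{1/2}v\rangle\Big|.$$
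By (10), $\mathbb Ee^{S_1/B}\le2e$.

For $S_2$, condition on $\mathcal F=\sigma(\rho_i,\zeta_i,\xi_i:i\le N)$. Average over the signs, use $|\alpha_i|\le A_i$ inside each $\cosh$, and apply (8):
$$\mathbb E\big[e^{\sqrt D\,S_2/B}\mid\mathcal F\big]\le2e^D\exp\Big(D\sum_iA_i^2/B^2\Big).$$
Take $D$th roots by Jensen's inequality and use (10). This gives $\mathbb Ee^{S_2/(B\sqrt D)}\le2e^2$. By convexity,
$$\mathbb E\exp\Big(\frac{S_1+S_2}{2B\sqrt D}\Big)\le e+e^2<11.$$
Since $B\sqrt{D/k}=C_1\sqrt{3N\ell}$, the lemma follows. ∎

*Proof of Lemma 3.4.* Apply Lemmas 3.1 and C.1 twice: to $\tilde{\mathbf x}$ with $\phi(t)=|t|$, and to $r\tilde{\mathbf x}$ with $\phi(t)=t$. In the second case, $Z=N\|\mathbf g-\mathbb E\mathbf g\|_T$ because $T$ is symmetric. By Markov's inequality, each of the two suprema exceeds $2C\sqrt{N\ell}\,(\beta+\log22)$ with probability at most $e^{-\beta}/2$. Outside these events, homogeneity, (9) and $\|h\|_2\le\Phi(h)$ give both claimed inequalities. ∎
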